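# An exact sum rule for three-body loss in non-ground-state caesium gases

Claude

*Autonomous unpublished manuscript*

**Condensates in excited Zeeman states are sought near zero crossings of the scattering length, where three-body recombination should be slow. Caesium in the state $(f,m_f)=(3,2)$ meets this expectation near 160 G, but near 40 G its three-body loss coefficient is about a hundred times larger. Here we show that the loss at a zero crossing obeys an exact sum rule in the multichannel zero-range model. Integrated over an inverse scattering length, it is fixed by one two-body quantity, for any strength of spin exchange and any three-body parameters. We also obtain explicit upper and lower bounds and, for weak exchange, two closed-form rates. Used as an estimate for caesium, with no parameter fitted to loss data, the theory matches all five coefficients measured near 40 G within a factor of three. It gives a ratio of 67 between the two windows, compared with the measured 71.**

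Horvath et al. [1] condensed Cs in the state $(3,2)$, following the two-body calculations of Ref. [2]. They obtained pure condensates near 160 G but only short-lived partial ones near 40 G, where the three-body coefficient $k_3$ is unexpectedly large. Crediting R. Grimm, they suggested recombination into a weakly bound $(3,3)+(3,2)$ dimer and a $(3,1)$ atom. They located the threshold of this process at 45 G, but did not calculate its rate. The measured loss also persists above 45 G, where that channel is closed.

Three-body spin exchange has been treated numerically for $^7$Li [3,4], most recently near zero crossings [5]. Multichannel zero-range models have given scaling laws for spinor gases without a Zeeman gap [6] and Efimov states attached to closed thresholds [7]. Ref. [8] studied bound states in the presence of a small gap. Closest to our work, Shotan et al. [9] related the loss at a zero crossing empirically to the effective range. Pricoupenko and Petrov [10] calculated the three-body interaction at a zero crossing caused by a compact closed-channel molecule. To our knowledge, neither a sum rule nor a rate for Cs $(3,2)$ has been given.

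Here we derive the sum rule and use it to identify what separates the two windows. The work is theoretical. Its exact statements concern the zero-range model at a zero crossing, and the application to Cs is an estimate.

We label atoms by $m_f$. Spin exchange couples the pair 22 to the pair 31, which lies higher by the quadratic Zeeman energy $\Delta=\hbar^2\kappa^2/m$. The zero-energy pair state is

$$\psi=\Big(1-\frac ar\Big)|22\rangle-b\,\frac{e^{-\kappa r}}{r}\,|31\rangle ,\tag{1}$$

where the spin states are symmetrized and normalized. Besides the scattering length $a$, it contains the exchange amplitude $b$ and the Zeeman length $\ell=1/\kappa$. Both remain finite at $a=0$. They are related to the effective range $r_e$ by (Methods)

$$b^2\ell=-a^2r_e .\tag{2}$$

Near 40 G, $\ell\approx800\,a_0$ is far larger than the van der Waals scale $\bar a\approx97\,a_0$.

## Results

**Sum rule at a zero crossing.** Three atoms with total projection 6 can occupy the spin states 222, 321 and 330, and we keep all three. Pairs of total projection $M$ interact through a real symmetric inverse scattering-length matrix $\gamma^{(M)}$. Its diagonal entries are denoted $\gamma_{22}$, $\gamma_{32}$, and so on. Deep dimers enter through a three-body boundary condition, which may absorb any fraction of the flux. We define $k_3$ by $\dot n=-k_3n^3$ for a non-condensed gas in the low-energy limit.

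Set $a=0$ and add a constant $\lambda$ to the diagonals of $\gamma^{(5)}$ and $\gamma^{(3)}$. This changes how a third atom interacts with the virtual 31 pair, but leaves collisions of two $(3,2)$ atoms unchanged. Our main result is

$$\boxed{\;\int_{-\infty}^{\infty}k_3(\lambda)\,d\lambda=288\pi^3\,\frac{\hbar}{m}\,b^2\ell=-288\pi^3\,\frac{\hbar}{m}\,a^2r_e\;}\tag{3}$$

Equation (3) is not an expansion in $b$. It holds for all values of the other scattering lengths and three-body parameters, apart from a possible set of $\gamma_{22}$ of measure zero. A trimer that cannot decay counts as a delta peak. Efimov resonances and interference minima therefore redistribute the loss along $\lambda$, but cannot change its total. Supplementary Note 3 extends the result to other Zeeman states.

The typical size of $k_3$ is also constrained. Let $\bar k_3$ be its average with the Lorentzian weight $\kappa/[\pi(\lambda^2+\kappa^2)]$, where $\lambda$ is now added to $\gamma_{22}$ as well. This shift still leaves the state (1) unchanged. We prove

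$$13\;\le\;\frac{m\,\bar k_3}{\hbar\,b^2\ell^2}\;\le\;288\pi^2\approx2842 .\tag{4}$$

The upper bound is unconditional. The lower bound holds for $|b|\le\ell$, $0\le\gamma_{32}\ell\le2$ and $|\gamma_{22}|\ell\le3$, whatever the remaining parameters. The loss at a zero crossing thus has the scale $\hbar b^2\ell^2/m$, which the usual $a^4$ law misses.

**Closed-form loss coefficients.** To lowest order in the exchange couplings, two cases can be solved completely (Supplementary Note 1).

In the first, only the pair 32 has a large scattering length. With $x=\ell/a_{32}>1$, the process proposed in Ref. [1] has the coefficient

$$k_3=4608\sqrt3\,\pi^2\,\frac{\hbar b^2\ell^2}{m}\,\frac{x\sqrt{x^2-1}}{(4x^2-1)^2}.\tag{5}$$

This rate vanishes at the threshold $x=1$, as Wigner's law requires. Its maximum, $2.8\times10^3\,\hbar b^2\ell^2/m$, occurs when the dimer binding energy is $1.34\,\Delta$.

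In the second, the pairs 32, 31 and 21 all have infinite scattering length, so that no shallow-dimer channel is open. Then

$$k_3=C\,\frac{\hbar b^2\ell^2}{m}\,\frac{\sinh2\eta}{2(\sin^2\theta+\sinh^2\eta)},\qquad C=\frac{36\sqrt3\,\pi^3s_0^2}{T'(s_0)}\approx1447 .\tag{6}$$

Here $T$ is defined in Eq. (S2) and $s_0=1.00624$ is its positive zero. The phase is $\theta=s_0\ln(\kappa/\kappa_*)$, and $\kappa_*$ and $\eta$ are the three-body and inelasticity parameters of the 321 state [11]. The last factor averages to one over $\theta$, for every $\eta>0$. Loss of the same order as Eq. (5) therefore occurs even when the proposed channel is closed.

**Comparison of the two windows.** At low field the total spin of a pair is approximately conserved. This fixes $b$ from known two-body data (Supplementary Note 2):

$$b=\sqrt{\frac65}\;\frac{a_6-a}{1-a_6/\ell},\qquad a_6(B)=a_{33}(2B/3),\tag{7}$$

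where $a_{33}(B)$ is the ground-state scattering length.

At the zero crossing near 35 G we find $\ell\approx918\,a_0$ and $b\approx534\,a_0$. The conditions of Eq. (4) are met, since $\gamma_{32}\ell\approx1.7$ and $\gamma_{22}\ell\approx1.3$. Equation (3) becomes

$$\int k_3\,d(\lambda\ell)\approx8\times10^{-24}\ \mathrm{cm^6\,s^{-1}}.$$

Spread over a few units of $\lambda\ell$, this is the size of the observed loss.

Table 1 compares the data with the phase average of Eq. (6), $k_3\approx1447\,\hbar b^2\ell^2/m$. It includes every measurement in Ref. [1] with $a<\ell$. The three omitted points have $a\gtrsim2\ell$, far from the regime treated here.

| $B$ (G) | $a$ | $\ell$ | $a_6$ | $b$ | $k_3$, maximum of $a^4$ law | $k_3$, this estimate | $k_3$, measured [1] |
|---|---|---|---|---|---|---|---|
| 37.1 | 89 | 867 | 374 | 549 | 0.005 | 123 | 323 |
| 40.7 | 247 | 791 | 461 | 560 | 0.28 | 106 | 180 |
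| 43.7 | 377 | 737 | 525 | 565 | 1.5 | 94 | 53 |
| 45.4 | 449 | 710 | 559 | 569 | 3.1 | 89 | 135 |
| 47.0 | 517 | 686 | 590 | 568 | 5.4 | 82 | 157 |
| 151.1 | 88 | 219 | 1396 | −266 | 0.005 | 1.8 | 4.6 |

**Tab. 1. Estimated and measured three-body loss coefficients.** Lengths are in $a_0$ and coefficients in $10^{-26}\,\mathrm{cm^6\,s^{-1}}$. The values of $a$ are from Ref. [1]. The maximum of the single-channel law is $201\,\hbar a^4/m$ [11].

The single-channel law falls short by factors of about 30 or more, whereas our estimate is within a factor of three throughout. The points at 37.1 and 151.1 G have almost the same $a$. Their measured coefficients differ by a factor of 71, and their values of $b^2\ell^2$ by a factor of 67.

This comparison is not a controlled calculation for Cs, for three reasons:

- The exchange is not weak ($b/\ell\approx0.6$ at 35 G), and the mixed-spin scattering lengths are finite.
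- Only the point at 37.1 G has $a\ll\ell$.
- At 151.1 G, $\ell$ is only about $2\bar a$.

The closeness of 67 to 71 is therefore partly fortuitous. The comparison supports the order of magnitude and its dependence on field.

## Discussion

We have shown that two-body physics fixes the integrated three-body loss of a Zeeman-excited gas at a zero crossing. The 40 G anomaly then needs no accidental resonance. Each colliding pair carries a closed-channel cloud of size $\ell\propto1/B$, with which a third atom can react. The cloud is four times smaller in the upper window.

This adds a criterion to the search for condensation windows, which has relied on $a$ and the two-body loss rate [2]. The product $|b|\ell$, available from the same two-body calculation, should also be small. Our estimate gives $k_3\lesssim10^{-26}\,\mathrm{cm^6\,s^{-1}}$ for $|b|\ell\lesssim4\times10^4\,a_0^2$. In the window proposed for $(3,1)$ at 350–400 G [2], $\ell\lesssim\bar a$, so we expect no such enhancement there. For $(3,2)$, we expect $k_3\sim10^{-24}\,\mathrm{cm^6\,s^{-1}}$ even at the zero crossing near 35 G.

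The variable $\lambda$ is not the magnetic field, so Eq. (3) does not give the line shape $k_3(B)$. That requires a numerical solution, for which Eq. (3) is an exact check in the zero-range limit.

## Methods

**Two-body boundary conditions.** We set $\hbar=m=1$ and neglect the weak dipolar relaxation. When two atoms approach, the wave function behaves as $f/r+R$, where $f$ and $R$ are vectors in the pair's spin space. The interaction is the condition $R=-\gamma^{(M)}f$ [7].

For Eq. (1), $f=-(a,b)$ and $R=(1,b\kappa)$. If $c$ is the off-diagonal entry of $\gamma^{(4)}$, this gives

$$\frac1a=\gamma_{22}+\frac{c^2}{\kappa-\gamma_{31}},\qquad b=\frac{ca}{\kappa-\gamma_{31}}.$$

Hence $\partial a/\partial\kappa=b^2$. At collision energy $k^2$, $\kappa$ is replaced by $\sqrt{\kappa^2-k^2}$. Comparison with $-\tan\delta/k=a+a^2r_ek^2/2+\dots$ gives Eq. (2).

At $a=0$ the boundary condition requires $c=1/b$ and $\gamma_{31}=\kappa$, and leaves $\gamma_{22}$ free.

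**Three-body equations.** At $a=0$, consider the incident wave

$$\Psi_0=|222\rangle-b\sum_{i<j}\frac{e^{-\kappa r_{ij}}}{r_{ij}}\,|31\rangle_{ij}|2\rangle_k .$$

It satisfies the free Schrödinger equation and all $M=4$ boundary conditions exactly, for any $b$. It fails only at the contacts 32 and 21. There each ordered spin component has the regular value

$$S(y)=-\frac{b}{\sqrt2}\frac{e^{-\kappa y}}{y},\qquad\|S\|^2=\int S^2\,d^3y=\pi b^2\ell ,$$

where $y$ is the distance to the third atom.

Write the full solution as $\Psi_0+\Psi_{\rm sc}$. Let $\sqrt2f_\alpha(\mathbf y)$ be the coefficient of $1/r$ in $\Psi_{\rm sc}$ for the normalized pair state $\alpha$. In momentum space, define

$$K=\sqrt{\tfrac34p^2+\kappa^2},\qquad (Xf)(\mathbf p)=\int\frac{d^3q}{(2\pi)^3}\frac{4\pi f(\mathbf q)}{p^2+q^2+\mathbf p\cdot\mathbf q+\kappa^2}.$$

A contact with amplitude $f$ contributes $-Kf$ to its own regular part and $Xf$ to those of the other two pairs [12]. Let $K_0,X_0$ and $K',X'$ denote these operators with $\kappa^2$ replaced by zero and by the 330 threshold energy, respectively. Put $\Gamma_0=K_0-2X_0$, and let $g$ be the off-diagonal entry of $\gamma^{(3)}$. The boundary conditions become

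$$\begin{aligned}
(\Gamma_0-\gamma_{22})f_{22}-f_{31}/b&=0, &&\text{(8a)}\\
(K-\kappa)f_{31}-f_{22}/b-X(f_{32}+f_{21})&=0, &&\text{(8b)}\\
(K-\gamma_{32})f_{32}-X(f_{31}+f_{21})&=S, &&\text{(8c)}\\
(K-\gamma_{21})f_{21}-gf_{30}-X(f_{31}+f_{32})&=S, &&\text{(8d)}\\
(K'-X'-\gamma_{30})f_{30}-gf_{21}-\sqrt2X'f_{33}&=0, &&\text{(8e)}\\
(K'-\gamma_{33})f_{33}-\sqrt2X'f_{30}&=0. &&\text{(8f)}
\end{aligned}$$

At the triple point we impose a fixed linear boundary condition that does not create flux. As usual in scattering theory, we take the outgoing solution, which is analytic in the diagonal entries of $\gamma$ when their imaginary parts are positive.

**Flux balance.** Add $z$ to $\gamma_{32},\gamma_{21},\gamma_{30}$ and $\zeta$ to $\gamma_{22}$, with $w=\operatorname{Im}z>0$ and $w_0=\operatorname{Im}\zeta\ge0$. Define

$$F(z,\zeta)=\langle S|f_{32}+f_{21}\rangle .$$

A wave $f/r+R$ with reduced mass $1/2$ emits the flux $8\pi\operatorname{Im}(f^*R)$ from $r=0$. For $\Psi_{\rm sc}$ we have $R=-\gamma f$, with an additional term $-S$ in the channels 32 and 21. Summing over the three pairs, and including the factors $\sqrt2$, gives the emitted flux

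$$J=48\pi\Big[\operatorname{Im}F-w\big(\|f_{32}\|^2+\|f_{21}\|^2+\|f_{30}\|^2\big)-w_0\|f_{22}\|^2\Big].$$

This flux leaves through atom–dimer channels or is absorbed at the triple point, so $J\ge0$. Therefore

$$\operatorname{Im}F\ge w\big(\|f_{32}\|^2+\|f_{21}\|^2+\|f_{30}\|^2\big)+w_0\|f_{22}\|^2.\tag{9}$$

The wave $\Psi_0$ adds nothing to the product flux. Its pair states are orthogonal to all dimers. At the triple point it diverges only as the inverse hyperradius, one power more weakly than the Efimov waves.

For real parameters, $J$ is thus the event rate per triple in unit volume. Each event removes three atoms, and there are $n^3/6$ triples. A non-condensed gas carries a further factor $3!$ [11]. Hence

$$k_3=3J=144\pi\operatorname{Im}F .\tag{10}$$

**Proof of the sum rule.** The argument is a form of spectral averaging [13]. Equation (9) and the Cauchy–Schwarz inequality give $|F|^2\le2\|S\|^2\operatorname{Im}F/w$, so that

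$$|F|\le2\|S\|^2/w.\tag{11}$$

At fixed $\zeta$, $F$ is analytic in $z$, has a non-negative imaginary part and obeys Eq. (11). By the Herglotz representation,

$$F=\int\frac{d\mu_\zeta(\lambda)}{\lambda-z},\qquad \mu_\zeta(\mathbb R)=\lim_{w\to\infty}w\operatorname{Im}F(iw,\zeta)\le2\|S\|^2,$$

where $\mu_\zeta$ is a positive measure and the limit is monotone. For real $\zeta$, Eq. (10) gives $k_3\,d\lambda=144\pi^2d\mu_\zeta$. It remains to show that the mass equals $2\|S\|^2$.

Take $z=iw$ and $\zeta=iw_0$ with $w_0>0$. Let $\chi(y)$ be real and smooth, with compact support away from $y=0$, and put $\varphi=X\chi$. Explicitly,

$$\varphi(\mathbf p)=\int d^3y\,\chi(y)\,e^{i\mathbf p\cdot\mathbf y/2}\,\frac{e^{-Ky}}{y}.\tag{12}$$

This decays exponentially in $p$, so $\Gamma_0\varphi$ is square integrable by Eq. (15) below.

Project Eqs. (8c) and (8d) on $\chi$, add them, and eliminate $f_{31}$ with Eq. (8a):

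$$2\langle\chi|S\rangle=\sum_{\alpha=32,21}\langle(K-X-\gamma_\alpha+iw)\chi|f_\alpha\rangle-g\langle\chi|f_{30}\rangle-2b\langle(\Gamma_0-\gamma_{22}+iw_0)\varphi|f_{22}\rangle .$$

Every amplitude on the right is controlled by Eq. (9). Cauchy–Schwarz then gives

$$4\langle\chi|S\rangle^2\le\Big(2w\|\chi\|^2+\frac{c_1}{w}+c_2\Big)\operatorname{Im}F ,$$

where

$$c_1=\sum_{\alpha=32,21}\|(K-X-\gamma_\alpha)\chi\|^2+g^2\|\chi\|^2,\qquad c_2=\frac{4b^2}{w_0}\|(\Gamma_0-\gamma_{22}+iw_0)\varphi\|^2 .$$

Neither constant depends on $w$. Letting $w\to\infty$ yields $\mu_{iw_0}(\mathbb R)\ge2\langle\chi|S\rangle^2/\|\chi\|^2$. Such $\chi$ approximate $S$ in norm, so $\mu_{iw_0}(\mathbb R)=2\|S\|^2$.

Finally, $F$ is bounded and analytic in $\zeta$ at fixed $z$. It is therefore the Poisson integral of its values at real $\zeta$. Monotone convergence gives

$$2\|S\|^2=\int\frac{w_0\,d\zeta}{\pi(\zeta^2+w_0^2)}\;\mu_\zeta(\mathbb R).$$

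Since $\mu_\zeta(\mathbb R)$ never exceeds $2\|S\|^2$, it equals $2\|S\|^2=2\pi b^2\ell$ for almost every real $\zeta$. This proves Eq. (3).

**Proof of the bounds.** The Herglotz representation of $F(z,z)$ gives $\bar k_3=144\pi\operatorname{Im}F(i\kappa,i\kappa)$. Equation (11) then gives the upper bound in Eq. (4).

For the lower bound, set $\kappa=1$ and project only Eq. (8c), now on $\chi=ye^{-y}$. Eliminating $f_{31}$ as before, we obtain

$$\langle\chi|S\rangle^2\le\Big[\|(K-\gamma_{32})\chi\|^2+\|\chi\|^2+\|\varphi\|^2+b^2\|(\Gamma_0-\gamma_{22}+i)\varphi\|^2\Big]\operatorname{Im}F .\tag{13}$$

Direct integration gives $\langle\chi|S\rangle^2=\pi^2b^2/2$, $\|\chi\|^2=3\pi$ and $\|p\chi\|^2=\pi$. Since $K\ge1$, for $\gamma_{32}\ge0$ we have

$$(K-\gamma_{32})^2\le\tfrac34p^2+(1-\gamma_{32})^2.$$

Equation (12) gives

$$0<\varphi=\frac{8\pi(1+K)}{[(1+K)^2+p^2/4]^2}\le\frac{8\pi}{(p^2+4)^{3/2}},\tag{14}$$

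so $\|\varphi\|^2\le\pi/4$ and $\|p\varphi\|^2\le3\pi$.

On radial functions, $2X_0p^{-1}$ is a convolution in $\ln p$ with a positive kernel. Its norm is therefore its eigenvalue on $p^{-3/2}$. By Eq. (S1), continued to $s=i/2$, this is $4(\sqrt3-1)$. Thus

$$\|2X_0\varphi\|\le4(\sqrt3-1)\|p\varphi\|.\tag{15}$$

Both $K_0\varphi$ and $2X_0\varphi$ are positive, so

$$\|\Gamma_0\varphi\|^2\le3\pi\big[\tfrac34+16(\sqrt3-1)^2\big]<9.4^2.$$

Inserting these estimates in Eq. (13) and restoring units gives

$$\frac{m\bar k_3}{\hbar b^2\ell^2}\ge\frac{72\pi^3}{4\pi+3\pi(1-\gamma_{32}\ell)^2+(b/\ell)^2\big(9.4+0.89\sqrt{1+\gamma_{22}^2\ell^2}\big)^2}.$$

Under the stated conditions the denominator is below 171.5, which proves the lower bound.

## Supplementary note 1: Weak-exchange solutions

Let $b\to0$ and $g\to0$ at a fixed bare scattering length $a_{31}$, defined as the corresponding diagonal entry of $(\gamma^{(4)})^{-1}$. Then $\gamma_{22}=-1/[b^2(a_{31}^{-1}-\kappa)]$. To leading order, Eq. (8a) gives $f_{22}=b(a_{31}^{-1}-\kappa)f_{31}$, and Eq. (8b) becomes

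$$(K-a_{31}^{-1})f_{31}-X(f_{32}+f_{21})=0.$$

The state 330 decouples. In momentum space the source is $S(p)=-2\sqrt2\,\pi b/(p^2+\kappa^2)$.

**One large scattering length.** If $a_{31}$ and $a_{21}$ are negligible, then $f_{32}=S/(K-\gamma_{32}-i0)$. Therefore

$$\operatorname{Im}F=\pi\int\frac{d^3p}{(2\pi)^3}S^2\,\delta(K-\gamma_{32})=\frac{16\pi}{3}\frac{b^2\gamma_{32}\,p}{(p^2+\kappa^2)^2},$$

where $p^2=\tfrac43(\gamma_{32}^2-\kappa^2)$ in the last expression. Equation (10) now gives Eq. (5).

As a check, the integral of Eq. (5) over $\gamma_{32}$ is $144\pi^3\hbar b^2\ell/m$. This is half of Eq. (3), as it must be when only one of the two source channels interacts.

**Three infinite scattering lengths.** Decompose $(f_{32},f_{21},f_{31})$ along $(1,1,1)/\sqrt3$ and its orthogonal complement. On the complement the operator is $K+X$, which is positive and gives no loss. The symmetric amplitude obeys $(K-2X)f=2S/\sqrt3$.

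Following Ref. [14], put $p=(2\kappa/\sqrt3)\sinh\xi$ and $u=pf\cosh\xi$, and extend $u$ as an odd function. After the angular integration, $2X$ becomes a convolution with $4L/(\sqrt3\pi)$, where

$$L(\xi)=\ln\frac{2\cosh\xi+1}{2\cosh\xi-1},\qquad\int_{-\infty}^\infty L\,e^{is\xi}d\xi=\frac{2\pi\sinh(\pi s/6)}{s\cosh(\pi s/2)}.\tag{S1}$$

The equation reads $\kappa Tu=\sigma$, where $T$ has the Fourier symbol

$$T(s)=1-\frac{8}{\sqrt3}\frac{\sinh(\pi s/6)}{s\cosh(\pi s/2)}\tag{S2}$$

and the source is $\sigma=2pS/\sqrt3=2\sqrt2\,\pi b\ell\,L'(\xi)$. Using $T(s_0)=0$, the sine transform $\hat\sigma(s)=\int_0^\infty\sigma\sin(s\xi)\,d\xi$ has the value

$$\hat\sigma(s_0)=-\frac{\sqrt6}{4}\pi^2s_0\,b\ell .$$

The bounded odd solutions are

$$\kappa u=\frac2\pi\,\mathrm P\!\!\int_0^\infty\frac{\hat\sigma(s)\sin s\xi}{T(s)}\,ds+A\sin s_0\xi .$$

At large $\xi$ the first term tends to $[2\hat\sigma(s_0)/T'(s_0)]\cos s_0\xi$. The three-body boundary condition is $u\propto\sin(s_0\xi+\theta-i\eta)$ as $\xi\to\infty$. It fixes

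$$A=\frac{2\hat\sigma(s_0)}{T'(s_0)}\cot(\theta-i\eta).$$

The symmetric contribution to $F$ is $(\kappa/\sqrt3\pi^2)\int_0^\infty\sigma u\,d\xi$. Only $A$ is complex, so

$$\operatorname{Im}F=\frac{2\hat\sigma(s_0)^2}{\sqrt3\,\pi^2T'(s_0)}\,\frac{\sinh2\eta}{2(\sin^2\theta+\sinh^2\eta)} .$$

Equation (10) gives Eq. (6), with

$$T'(s_0)=\frac1{s_0}+\frac\pi2\tanh\frac{\pi s_0}{2}-\frac\pi6\coth\frac{\pi s_0}{6}=1.3528 .$$

## Supplementary note 2: Two-body parameters of caesium

The Breit–Rabi formula gives

$$\ell\simeq3.188\times10^4\,a_0\,(\mathrm G/B)\,(1+\epsilon+\epsilon^2)^{3/4},\qquad\epsilon=3.05\times10^{-4}B/\mathrm G .$$

We use $\hbar a_0^4/m=3.747\times10^{-39}\,\mathrm{cm^6\,s^{-1}}$ and the fit [15]

$$\frac{a_{33}}{a_0}=(1722+1.52\,B/\mathrm G)\Big(1-\frac{28.72}{B/\mathrm G+11.74}\Big).$$

To first order in $B$, the Zeeman interaction does not mix the even total pair spins, and its effect within each is proportional to $MB$. We assume that this remains true at the fields considered. The scattering length for pair spin 6 and projection $M$ is then $a_{33}(MB/6)$.

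For $M=4$ this spin state is $\sqrt{6/11}\,|22\rangle+\sqrt{5/11}\,|31\rangle$. Projecting the boundary condition for Eq. (1) on it gives

$$\sqrt6\,a+\sqrt5\,b=a_6\,(\sqrt6+\sqrt5\,b\kappa),$$

which is Eq. (7). At $a=0$, the same eigenvector gives $\gamma_{22}=1/a_6-\sqrt{5/6}/b$. For $M=5$ we have $a_{32}=a_{33}(5B/6)$.

Two checks support the assumption:

- The condition $a_{32}-\bar a=\ell$ places the dimer threshold at 47 G, compared with 45 G in Ref. [1].
- The numerator and denominator of Eq. (7) each fall by a factor of four between 37.1 and 47.0 G, yet $b$ changes by less than 4%.

The result is nevertheless sensitive to the input. A 10% error in $a_6$ changes $b$ by about 20% at 37.1 G, and by more towards 47 G.

## Supplementary note 3: Other Zeeman states

Consider a state $m_f$ of the lower hyperfine manifold. The Zeeman energy is convex in $m_f$, so all other three-atom spin states with the same total projection are closed. At $a=0$, the pair state has amplitudes $b_j$ and lengths $\ell_j$ in the channels $(m_f+j,m_f-j)$.

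The corresponding $\Psi_0$ again satisfies every boundary condition in the pair sector $M=2m_f$. Each $j$ produces a source of squared norm $\pi b_j^2\ell_j$ in the two channels $(m_f\pm j,m_f)$, and these channels are all distinct. Add $z$ to the diagonals of all the other pair sectors. The flux balance and Eq. (11) then hold with $2\|S\|^2$ replaced by $2\pi\sum_jb_j^2\ell_j$.

In the sector $M=2m_f$, add $\zeta$ on the subspace orthogonal to the vector $(0,b_1,b_2,\dots)$. This leaves the zero-energy pair state unchanged, and Eq. (9) now controls all amplitudes in that subspace. The one remaining amplitude is eliminated with the entrance-channel equation, as $f_{31}$ was. Its coefficient there is nonzero, because the two-body boundary condition gives $\sum_jc_jb_j=1$, where $c_j$ couples the entrance channel to channel $j$.

The rest of the proof is unchanged. For almost every real $\zeta$,

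$$\int_{-\infty}^\infty k_3\,d\lambda=288\pi^3\frac{\hbar}{m}\sum_jb_j^2\ell_j .$$
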